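# THE DVORETZKY–KIEFER–WOLFOWITZ INEQUALITY FOR MARKOV CHAINS WITH A SPECTRAL GAP

Claude

*Autonomous unpublished manuscript*

We prove that the empirical distribution function of $n$ steps of a stationary Markov chain is uniformly within $\varepsilon$ of its limit, except with probability at most $C\exp\{-2n\varepsilon^2(1-\lambda)/(1+\lambda)\}$. Here $\lambda$ is the norm of the transition operator on centered square integrable functions and $C$ is an absolute constant. The exponent is optimal for every $\lambda$. For multivariate distribution functions we obtain the same exponent, with the optimal polynomial factor.

**0. Introduction.** Let $(X_k)$ be a stationary Markov chain on a measurable space $E$, with transition operator $P$ and invariant law $\pi$. Write $\Pi$ for integration against $\pi$ and suppose that

$$\|P-\Pi\|_{L^2(\pi)}\le\lambda<1. \tag{1}$$

Given a measurable $f:E\to\mathbb R^d$, let $F$ be its distribution function under $\pi$, and let $F_n$ be the empirical distribution function of $f(X_1),\dots,f(X_n)$. We study the tail of

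$$D_n=\sup_{x\in\mathbb R^d}|F_n(x)-F(x)|.$$

For $d=1$, this variable controls the error made in estimating all the quantiles of $f$ from one Markov chain Monte Carlo run.

For independent samples and $d=1$, Dvoretzky, Kiefer and Wolfowitz (1956) proved that $\mathbb P[D_n>\varepsilon]\le Ce^{-2n\varepsilon^2}$, and Massart (1990) showed that $C=2$ works. The supremum over $x$ thus costs only a constant factor over Hoeffding's bound for a single $x$. In higher dimensions a power of $n\varepsilon^2$ is needed [see Adler and Brown (1986) and Talagrand (1994)].

For Markov chains the case of a single $x$ is well understood. León and Perron (2004) found the optimal exponent $2n\varepsilon^2(1-\lambda)/(1+\lambda)$ for finite reversible chains. Miasojedow (2014) and Fan, Jiang and Sun (2021) extended it to the setting (1), and Kachaiev (2026) gives a short proof. The available bounds for the supremum rest instead on mixing in total variation or on regeneration [see Samson (2000), Adamczak (2008), Kontorovich and Weiss (2014), Paulin (2015) and Jerison (2026)]. To our knowledge it has remained open, even for finite reversible chains, whether the optimal exponent holds uniformly in $x$ at the price of a constant. We show that it does.

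We start from the idea of León and Perron, which is to dominate $P$ by the operator $\lambda I+(1-\lambda)\Pi$ and so reduce the computations to a two-state chain. The main new step is a stability form of this comparison. It shows that a complex exponential tilt cannot come close to equality, and this gains a polynomial factor over the Chernoff bound. The factor then pays for a union bound, following the scheme of Talagrand (1994, 1995) for independent samples.

THEOREM 1. *For each $d$ there is a constant $C_d$, depending only on $d$, with the following property. For every stationary chain satisfying (1), every measurable $f:E\to\mathbb R^d$, every $n\ge1$ and every $\varepsilon>0$,*

$$\mathbb P[D_n>\varepsilon]\le C_d(1+u)^{d-1}e^{-u},\qquad u=2\,\frac{1-\lambda}{1+\lambda}\,n\varepsilon^2. \tag{2}$$

*In particular, for real valued $f$,*

$$\mathbb P[D_n>\varepsilon]\le C_1\exp\Big\{-2\,\frac{1-\lambda}{1+\lambda}\,n\varepsilon^2\Big\}.$$

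Neither reversibility nor irreducibility is assumed. For each $\lambda$, the exponent and the power $d-1$ are both optimal. We do not compute $C_1$, and we do not know whether Massart's value $2$ is admissible.

Section 1 treats the comparison chain. In Section 2 we first obtain the polynomial gain for a general chain, and then deduce a bound for classes of sets which contains Theorem 1. Section 3 compares the result with earlier bounds and discusses its sharpness. Two calculations are left to the appendices.

**1. Analysis of the two-state case.** We may assume $0<\varepsilon\le1$. Put

$$\kappa=1-\lambda,\qquad \gamma=\frac{2\kappa}{1+\lambda},\qquad \theta=2\gamma\varepsilon .$$

Then $\theta\le4\kappa$, $u=\gamma n\varepsilon^2=n\theta^2/(4\gamma)$, $n\theta\varepsilon=2u$ and $4u\le n\theta^2/\kappa\le8u$. The letters $c,C$ denote absolute positive constants which may change from line to line, and $x\lesssim y$ means $x\le Cy$. Integrals over $E$ are taken against $\pi$, and null sets are ignored.

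Let $Q=\lambda I+\kappa\Pi$. For a real function $g$ with finitely many values, consider

$$H=e^{g/2}Qe^{g/2}$$

on the complex space $L^2(\pi)$. This is multiplication by $\lambda e^g$ plus a positive operator of rank one. The equation

$$\int\frac{\kappa e^g}{\rho-\lambda e^g}=1 \tag{3}$$

has a unique root $\rho=\rho(g)$ above $\lambda e^{\max g}$. This root is an eigenvalue of $H$, with unit eigenvector

$$v=\frac{a\,e^{g/2}}{\rho-\lambda e^g},\qquad a>0. \tag{4}$$

Put $\Delta=\rho-\lambda e^{\max g}$. The min–max principle gives $0\le H\le\rho-\Delta$ on $v^\perp$. Hence $\rho=\|H\|=\|Q^{1/2}e^gQ^{1/2}\|$, and therefore

$$|\log\rho(g)-\log\rho(g')|\le\|g-g'\|_\infty,\qquad \rho(0)=1.$$

Combining $\|v\|=1$ with (3), we also get

$$a^2\ge\kappa\Delta. \tag{5}$$

Now take $g=\theta\mathbf 1_A$ with $\pi(A)=p$. If $0<p<1$, then (3) says that $\rho(g)$ is the larger root $\rho_p$ of

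$$\rho^2-\tau\rho+\lambda e^\theta=0,\qquad \tau=1+\lambda e^\theta+\kappa p(e^\theta-1).$$

This is the Perron root of the tilted two-state chain with mean $p$ and second eigenvalue $\lambda$. For $p\in\{0,1\}$ we still have $\rho(g)\le\rho_p$. Define

$$\Phi(p)=\log\rho_p-\theta p,\qquad 0\le p\le1.$$

León and Perron (2004, proof of Proposition 1) show that the rate function of the two-state chain is at least $\gamma(x-p)^2$. By Legendre duality, and by continuity at the end points,

$$\Phi(p)\le\frac{\theta^2}{4\gamma},\qquad 0\le p\le 1. \tag{6}$$

We need to know that (6) can be nearly attained only in a narrow range of $p$.

PROPOSITION 1. *Let $p_*$ maximize $\Phi$ on $[0,1]$. Then*

$$n\Phi(p)\le u-cu(p-p_*)^2.$$

*Moreover, there is an absolute constant $c_1>0$ such that $p_*\le1-c_1$, and such that $p_*\ge c_1$ whenever $\lambda e^\theta<1+\kappa/2$.*

PROOF. Let $R=(\tau^2-4\lambda e^\theta)^{1/2}$, so that $\rho_p=(\tau+R)/2$. Differentiating in $p\in(0,1)$ gives

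$$\Phi'=\frac{\tau'}{R}-\theta,\qquad \Phi''=-\frac{\tau\,\tau'^2}{R^3},\qquad \tau'=\kappa(e^\theta-1).$$

Here $\tau\ge1$, $\tau'\ge\kappa\theta$ and $R\le R(1)=e^\theta-\lambda\lesssim\kappa$. Thus $\Phi''\le-c\theta^2/\kappa$, and the first assertion follows from (6). The bounds on $p_*$ are proved in Appendix A. □

The next result allows $g$ to be modified on a small set.

PROPOSITION 2. *Let $\pi(A)=p$, let $h$ take values in $\{-1,0,1\}$, and put $\delta=\pi(h\ne0)$. If $L\ge1$ and $\theta L\le\kappa/10$, then $g=\theta(\mathbf 1_A+Lh)$ satisfies*

$$n\Big(\log\rho(g)-\int g\Big)\le n\Phi(p)+CuL^2\delta.$$

PROOF. Let $\psi(y)=\kappa e^y/(1-\lambda e^y)$. For $|y|\le\kappa/2$ we have $c\kappa\le1-\lambda e^y\le C\kappa$, so that $\psi'\ge c/\kappa$ and $|\psi''|\lesssim\kappa^{-2}$. Set

$$y_0=\theta\mathbf 1_A-\log\rho(\theta\mathbf 1_A),\qquad y_1=\theta L\Big(h-\int h\Big),\qquad t=\log\frac{\rho(g)}{\rho(\theta\mathbf 1_A)}-\theta L\int h.$$

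It is enough to prove that $t\lesssim\theta^2L^2\delta/\kappa$, and we may assume $t>0$.

We have $|y_0|\le\theta$ and $|y_1|,t\le2\theta L$, so all the arguments of $\psi$ below lie in $[-\kappa/2,\kappa/2]$. Equation (3) gives $\int\psi(y_0)=\int\psi(y_0+y_1-t)=1$. Since $\int y_1=0$, Taylor's formula yields

$$\frac{ct}{\kappa}\le\int[\psi(y_0+y_1)-\psi(y_0)]\le\int[\psi'(y_0)-\psi'(0)]y_1+\frac{C}{\kappa^2}\int y_1^2\lesssim\frac{\theta^2L^2\delta}{\kappa^2}.\qquad\square$$

**2. General case.** Splitting $x,y\in L^2(\pi)$ into their means and centered parts, we obtain from (1) and the Cauchy–Schwarz inequality that

$$|\langle x,Py\rangle|^2\le\langle x,Qx\rangle\langle y,Qy\rangle. \tag{7}$$

This is the León–Perron comparison in the form suited to nonreversible chains [see Fan, Jiang and Sun (2021)]. Given $g$ as above and a real $s$, put

$$T_0=\rho^{-1}e^{g/2}Pe^{g/2},\qquad U=e^{isg},\qquad T=T_0U.$$

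By (7), both $T_0$ and $T$ are contractions. With $S_n=\sum_{k=1}^ng(X_k)$, the Markov property gives

$$m_n(s):=\mathbb E\,e^{(1+is)S_n}=\rho^{n-1}\int e^{g/2}\,UT^{n-1}e^{g/2}. \tag{8}$$

The Chernoff bound uses only $s=0$. In Step 1 we show that the powers of $T$ decay when $s\ne0$. In Step 2 we pass to the supremum.

2.1. *Step* 1. Suppose that $|g|\le b$, where $\theta\le b\le4\kappa$. Then $e^{\pm g}$ and $\rho^{\pm1}$ are bounded by absolute constants, and

$$\Delta\le\rho-\lambda e^g\le e^b-\lambda e^{-b}\lesssim\kappa. \tag{9}$$

Let $\nu$ be the probability measure $v^2\pi$, and put

$$\Gamma=\big[\pi(g\le0)\,\nu(g\ge\theta)\big]^2\,\frac{\Delta^2\theta^4}{\kappa^3b^2}.$$

Note that $\Gamma\lesssim\Delta\lesssim1$.

LEMMA 1. *There is an absolute constant $s_0\in(0,1]$ such that, for $|s|\le s_0$, $|w|=1$ and $\varphi\in L^2(\pi)$,*

$$\|T\varphi-w\varphi\|\ge c\,\Gamma s^2\|\varphi\|.$$

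PROOF. Take $\|\varphi\|=1$ and set

$$\eta=\|T\varphi-w\varphi\|,\qquad \xi=(\eta/\Delta)^{1/2},\qquad \zeta=\eta+b\xi.$$

Since $\Gamma\lesssim\Delta$, we may assume that $\xi$, and hence $\eta$, is below a small absolute constant. We first show that $\varphi$ is close to $v$. We then derive two estimates for the argument of $w$, and show that they are incompatible unless $\eta$ is large enough.

We have $|\langle\varphi,T_0U\varphi\rangle|\ge1-\eta$. By (7), both $\langle\varphi,H\varphi\rangle$ and $\langle U\varphi,HU\varphi\rangle$ are at least $\rho(1-2\eta)$. The components of $\varphi$ and of $U\varphi$ orthogonal to $v$ therefore have norm $O(\xi)$. After multiplying $\varphi$ by a unimodular constant,

$$\|\varphi-v\|\lesssim\xi. \tag{10}$$

The first estimate comes from the fact that $P$ is real. The operator $M=I-T_0^*T_0$ is positive semidefinite and commutes with complex conjugation, so $|\int x\,Mx|\le\langle x,Mx\rangle$ for every $x$. Taking $x=U\varphi$ gives

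$$\Big|\int U^2\varphi^2-\int(T\varphi)^2\Big|\le1-\|T\varphi\|^2\le2\eta,$$

and consequently

$$\Big|\int(U^2-w^2)\varphi^2\Big|\le4\eta. \tag{11}$$

By (10), $|\int\varphi^2|\ge1/2$, so (11) implies $|1-w^2|\lesssim\eta+|s|b$. Also

$$w=\langle v,T_0v\rangle+O(\xi+|s|b),\qquad \langle v,T_0v\rangle\ge0,$$

so $w$ is bounded away from $-1$ if $s_0$ is small. We can thus write $w=e^{i\omega}$ in such a way that $y=sg-\omega$ satisfies

$$\|y\|_\infty\lesssim\eta+|s|b,\qquad \|y\|_\infty\le1.$$

In particular $\xi\|y\|_\infty\lesssim\zeta$. Replacing $\varphi^2$ by $v^2$ in (11), we get

$$\int(e^{2iy}-1)v^2=O(\zeta).$$

The real and imaginary parts show that $\int v^2\sin^2y$ and $\int v^2\sin y\cos y$ are $O(\zeta)$. Since $0\le1-\cos y\le\sin^2y$, it follows that

$$\int v^2\sin y=O(\zeta). \tag{12}$$

The second estimate comes from the invariance of $\pi$. Integrating $T\varphi-w\varphi$ against $e^{-g/2}$ gives

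$$\int\big(\rho^{-1}e^{g/2}U-we^{-g/2}\big)\varphi=O(\eta).$$

Let $q=\rho^{-1}e^{g/2}-e^{-g/2}$. Then $\|q\|_\infty\lesssim b$. Moreover $q=(\rho^{-1}H-I)e^{-g/2}$ is orthogonal to $v$, so $\int qU\varphi=O(b\xi)$. Subtracting, we obtain

$$\int e^{-g/2}(U-w)\varphi=O(\zeta).$$

Divide by $w$, replace $\varphi$ by $v$ using (10), and take imaginary parts. This gives

$$\int e^{-g/2}v\sin y=O(\zeta). \tag{13}$$

By (4), $e^{-g/2}v=v^2(\rho e^{-g}-\lambda)/a$. Hence (12) and (13) yield

$$\frac\rho a\operatorname{Cov}_\nu(\sin y,e^{-g})=\int e^{-g/2}v\sin y-\Big(\int v^2\sin y\Big)\Big(\int e^{-g/2}v\Big)=O(\zeta).$$

On the interval spanned by the values of $g$, both $\sin y$ and $e^{-g}$ are monotone functions of $g$. Their slopes are at least $|s|/2$ and $e^{-4}$ in absolute value. Writing the covariance in terms of two independent copies, we conclude that

$$|s|\operatorname{Var}_\nu(g)/a\lesssim\zeta.$$

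It remains to bound the variance from below. By (4) and (9), $v\ge ca/\kappa$. Therefore

$$\operatorname{Var}_\nu(g)\ge\theta^2\nu(g\le0)\,\nu(g\ge\theta)\ge c\,\frac{\theta^2a^2}{\kappa^2}\,\pi(g\le0)\,\nu(g\ge\theta).$$

Together with (5), this gives $|s|\,b\,(\Gamma/\Delta)^{1/2}\lesssim\eta+b\xi$. There are two possibilities.

If $b\xi\ge\eta$, then $\eta=\Delta\xi^2\ge c\,\Gamma s^2$. Otherwise $\eta\ge c|s|b(\Gamma/\Delta)^{1/2}$. Since $\Gamma\Delta\le\Delta^3\theta^4/(\kappa^3b^2)\lesssim b^2$, we again obtain $\eta\ge c\,\Gamma s^2$. □

PROPOSITION 3. *Under the same assumptions, for every real $x$,*

$$\mathbb P[S_n\ge x]\lesssim e^{-x}\int_{-s_0}^{s_0}|m_n(s)|\,ds\lesssim e^{-x}\rho^n\min\{1,(n\Gamma)^{-1/2}\}. \tag{14}$$

PROOF. The first inequality is Esseen's smoothing argument. The function

$$K(y)=2\Big(\frac{\sin(s_0y/2)}{s_0y/2}\Big)^2$$

is nonnegative and at least $1$ on $[0,1]$. It is the Fourier transform of a bounded function supported in $[-s_0,s_0]$. Hence, for $j\ge0$,

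$$\mathbb P[x+j\le S_n<x+j+1]\le e^{-x-j}\,\mathbb E\big[e^{S_n}K(S_n-x-j)\big]\lesssim e^{-x-j}\int_{-s_0}^{s_0}|m_n(s)|\,ds,$$

and we sum over $j$.

For the second inequality we pass from Lemma 1 to the powers of $T$, by a discrete form of the cutoff argument of Helffer and Sjöstrand (2010) and Wei (2021). Fix $j\ge2$ and a unit vector $\varphi$. Let $\varphi_k=\min(k,j-k)\,T^k\varphi$ for $0\le k\le j$, and $\varphi_k=0$ otherwise. Apply Lemma 1 to $\sum_k\varphi_kw^{-k}$ and integrate over the unit circle. Parseval's identity gives

$$(c\,\Gamma s^2)^2\sum_k\|\varphi_k\|^2\le\sum_k\|T\varphi_k-\varphi_{k+1}\|^2\le j.$$

Since $T$ is a contraction, $\sum_k\|\varphi_k\|^2\ge cj^3\|T^j\varphi\|^2$. Thus $\|T^j\|\lesssim(j\Gamma s^2)^{-1}$. Using also $\|T\|\le1$ and $\Gamma\lesssim1$, we obtain for every $j\ge1$

$$\int_{-s_0}^{s_0}\|T^{j-1}\|\,ds\lesssim\min\{1,(j\Gamma)^{-1/2}\}. \tag{15}$$

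The result now follows from (8). □

We combine this with Section 1. For a bounded function $k$ on $E$, write $Z(k)=\sum_{j=1}^n\big(k(X_j)-\int k\big)$.

PROPOSITION 4. *Let $u\ge1$ and $\pi(A)=p$. Let $h$, $\delta$ and $L$ be as in Proposition 2, or else let $h=0$, $\delta=0$ and $L=1$, with no further restriction on $\theta$. Then, for every real $x$,*

$$\mathbb P\big[\theta Z(\mathbf 1_A+Lh)\ge2u+x\big]\lesssim\frac{L}{\sqrt u}\exp\{-u-x-cu(p-p_*)^2+CuL^2\delta\}. \tag{16}$$

PROOF. Apply Proposition 3 to $g=\theta(\mathbf 1_A+Lh)$, with $b=\theta$ if $h=0$ and $b=2\theta L$ otherwise. By Propositions 1 and 2, this gives (16) with $\min\{1,(n\Gamma)^{-1/2}\}$ in place of $L/\sqrt u$.

If $|p-p_*|\ge c_1/2$ or $\delta\ge c_1/4$, the factor $u^{-1/2}$ is obtained by decreasing $c$ or increasing $C$. Assume that neither holds. Then $\pi(g\le0)\ge1-p-\delta\ge c_1/4$.

Suppose first that $\lambda e^\theta<1+\kappa/2$, which is automatic when $\theta L\le\kappa/10$. Then $p\ge c_1/2$. Since $v$ is an increasing function of $g$,

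$$\nu(g\ge\theta)\ge\pi(g\ge\theta)\ge p-\delta\ge c_1/4.$$

Moreover $\Delta\ge c\kappa$. Indeed, if $h=0$ then (3) gives $\Delta\ge\kappa p$. Otherwise $b\le\kappa/5$, and $\Delta\ge e^{-b}-\lambda e^b\ge e^{-\kappa/5}-e^{-4\kappa/5}$. It follows that $n\Gamma\ge cn\theta^2/(\kappa L^2)\ge cu/L^2$, as required.

There remains the case $h=0$ and $\lambda e^\theta\ge1+\kappa/2$, in which $p$ may be arbitrarily small. We show in Appendix B that

$$\int_{-s_0}^{s_0}|m_n(s)|\,ds\lesssim\rho_p^n\,(n\kappa)^{-1/2}. \tag{17}$$

Since $u\le2n\kappa$, the first inequality in (14) and Proposition 1 then give (16). □

2.2. *Step* 2. A *bracket of size $\delta$* is a pair of measurable sets $B^-\subset B^+$ with $\pi(B^+\setminus B^-)\le\delta$. It covers every set lying between $B^-$ and $B^+$. Let $\pi_n$ be the empirical measure of $X_1,\dots,X_n$. Outer probability is used if a supremum is not measurable.

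THEOREM 2. *Let $\mathcal C$ be a class of measurable sets, and let $r>0$, $0\le\beta\le1$ and $V\ge1$. Suppose that, for $0<\delta\le\ell\le1$ and every interval $J$ of length $\ell$, the sets $B\in\mathcal C$ with $\pi(B)\in J$ can be covered by at most $V\ell^\beta\delta^{-r}$ brackets of size $\delta$. Then, under (1) and for $u\ge1$,*

$$\mathbb P\Big[\sup_{B\in\mathcal C}|\pi_n(B)-\pi(B)|>\varepsilon\Big]\le C(r)\,V\,u^{\,r-(1+\beta)/2}\,e^{-u},$$

*where $C(r)$ depends only on $r$.*

PROOF. The class of complements satisfies the same hypothesis, so it is enough to treat upper deviations. Put

$$\ell=u^{-1/2},\qquad \delta_j=2^{-j}/u,\qquad L_j=4\cdot2^{j/2},\qquad \varepsilon_0=10^{-5}.$$

Let $m=0$ if $\varepsilon\ge\varepsilon_0$, and $m=\lceil\log_2(1/\varepsilon)\rceil$ otherwise. These choices ensure that

$$\sum_{j\ge1}L_j^{-1}<1,\qquad \theta n\delta_m=\frac{2^{1-m}}{\varepsilon}\le\frac2{\varepsilon_0},\qquad \theta L_j\le\frac\kappa{10}\quad(1\le j\le m).$$

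Cover $[0,1]$ by consecutive intervals of length $\ell$. Fix one of them, $J$, and let $\mathcal C_J$ be the corresponding subclass. For $0\le j\le m$, cover $\mathcal C_J$ by at most $V\ell^\beta\delta_j^{-r}$ brackets of size $\delta_j$, each containing a member of $\mathcal C_J$. Let $\mathcal A_j$ be the family of their upper ends.

To each $A_j\in\mathcal A_j$ with $j\ge1$ we assign a parent $A_{j-1}\in\mathcal A_{j-1}$ as follows. Choose a member of $\mathcal C_J$ in the bracket of $A_j$, and take a bracket of level $j-1$ which covers it. Then

$$h_j=\mathbf 1_{A_j}-\mathbf 1_{A_{j-1}}\qquad\text{satisfies}\qquad \pi(h_j\ne0)\le3\delta_j.$$

Each $A_j$ determines its ancestor $A_0$, and hence the function $k_j=\mathbf 1_{A_0}+L_jh_j$. Put also $k_0=\mathbf 1_{A_0}$.

Given $B\in\mathcal C_J$, choose a bracket of level $m$ covering it, with upper end $A_m$. Then $\theta Z(\mathbf 1_B)\le\theta Z(\mathbf 1_{A_m})+2/\varepsilon_0$. Along the line of ancestors of $A_m$ we have the convex combination

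$$\mathbf 1_{A_m}=\Big(1-\sum_{j=1}^mL_j^{-1}\Big)k_0+\sum_{j=1}^mL_j^{-1}k_j.$$

Let

$$x_j=(r+1)j-K_r,\qquad K_r=\frac2{\varepsilon_0}+(r+1)\sum_{j\ge1}\frac j{L_j}.$$

If $\theta Z(k_j)<2u+x_j$ for every $0\le j\le m$, it follows that $\theta Z(\mathbf 1_B)<2u$, that is, $\pi_n(B)-\pi(B)<\varepsilon$. It therefore suffices to sum the probabilities of the events $\{\theta Z(k_j)\ge2u+x_j\}$ over all $j$ and all $A_j\in\mathcal A_j$.

Proposition 4 applies to each of these events, and $uL_j^2\pi(h_j\ne0)\le48$. Moreover $\pi(A_0)$ lies within $\delta_0\le\ell$ of $J$. Writing $d_J=(\operatorname{dist}(p_*,J)-\ell)_+$, we find that the sum is at most

$$C\sum_{j\ge0}V\ell^\beta(2^ju)^r\,\frac{2^{j/2}}{\sqrt u}\,e^{-u-x_j-cud_J^2}\le C(r)\,V\,u^{\,r-(1+\beta)/2}\,e^{-u}\,e^{-cud_J^2}.$$

Finally, $\sum_Je^{-cud_J^2}\le C$, because the intervals have length $u^{-1/2}$. □

PROOF OF THEOREM 1. For $u<1$ the bound is trivial once $C_d\ge e$. For $u\ge1$ we check that the sets $\{f\le x\}$ satisfy the hypothesis of Theorem 2 with $r=d$ and $\beta=1$.

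We use the following observation. Fix a measurable set $W$ and a coordinate $f_i$. Consider all the sets $\{f_i\le y\}$ whose intersection with $W$ has measure in a given interval of length $\delta'$. They are nested, and their intersection $G^-$ and union $G^+$ are limits of monotone sequences. Hence $\pi(W\cap(G^+\setminus G^-))\le\delta'$.

Let $\delta'=\delta/d$. Taking $W=E$, we can cover each of the families $\{f_i\le y\}$, $i<d$, by at most $2d/\delta$ brackets of size $\delta'$. Intersecting these, we cover the sets $\{f_1\le x_1,\dots,f_{d-1}\le x_{d-1}\}$ by at most $(2d/\delta)^{d-1}$ brackets $(W^-,W^+)$ of size $(d-1)\delta'$. For $d=1$, take $W^\pm=E$.

Fix one such bracket, and let $x$ correspond to it. If $\pi(f\le x)\in J$, then $\pi(W^+\cap\{f_d\le x_d\})$ lies in $J+[0,\delta]$. This interval is covered by at most $3d\ell/\delta$ intervals of length $\delta'$. For each of them, the observation with $W=W^+$ provides a bracket $(W^-\cap G^-,\,W^+\cap G^+)$ of size $\delta$. The hypothesis therefore holds with $V=3d(2d)^{d-1}$, and (2) follows. □

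REMARK 1. If the law of $X_1$ has a density bounded by $M$ with respect to $\pi$, both theorems hold with the right-hand side multiplied by $M$.

REMARK 2. Theorem 2 extends to countable classes of functions $k:E\to[0,1]$, with brackets measured in $L^1(\pi)$. The reduction uses the Bernoulli randomization of León and Perron.

Adjoin independent uniform variables $Y_j$. The chain $(X_j,Y_j)$ still satisfies (1), and the subgraphs $\{(x,y):y\le k(x)\}$ inherit the bracketing hypothesis. Given $(X_j)$, the number of visits to the subgraph of $k$ is a sum of independent Bernoulli variables with mean $\sum_jk(X_j)$. It exceeds this mean minus $1$ with probability at least $1/2$ [Jogdeo and Samuels (1968)]. The probability of an upper deviation $\varepsilon$ for the functions is thus at most twice that of a deviation $\varepsilon-1/n$ for the subgraphs. This changes $u$ by at most $4$, so only the constant is affected. Lower deviations are handled by passing to $1-k$.

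**3. Comparisons.** Take $d=1$. Applying the bound of Fan, Jiang and Sun (2021) at the ends of brackets of size $\delta<\varepsilon$ gives

$$\mathbb P[D_n>\varepsilon]\le2\lceil1/\delta\rceil\exp\{-\gamma n(\varepsilon-\delta)^2\}.$$

For $u\ge1$, the best choice of $\delta$ leads to a bound of order $(u/\varepsilon)e^{-u}$. At a fixed confidence level, the resulting band has width of order $(\log n/n)^{1/2}$. Theorem 1 gives a band of level $1-\alpha$ with half-width

$$\Big(\frac{1+\lambda}{1-\lambda}\cdot\frac{\log(C_1/\alpha)}{2n}\Big)^{1/2}.$$

The bounded differences inequality of Paulin (2015) also avoids the factor $\log n$, but its exponent is of order $n\varepsilon^2/t_{\rm mix}$. The mixing time $t_{\rm mix}$ is not bounded by any function of $\lambda$: for the random walk on an expander of bounded degree, it is of order $\log|E|$. Bounds based on regeneration require a minorization condition, which (1) does not provide.

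To see that (2) is sharp, let $E=[0,1]^d$, let $\pi$ be uniform, let $f$ be the identity and take $P=Q$. The finite-dimensional laws of $\sqrt n(F_n-F)$ converge to those of the pinned Brownian sheet multiplied by $((1+\lambda)/(1-\lambda))^{1/2}$. Adler and Brown (1986) show that, for large $x$, the supremum of the pinned sheet exceeds $x$ with probability at least $c_dx^{2(d-1)}e^{-2x^2}$. Hence, for each large fixed $u$,

$$\liminf_{n\to\infty}\mathbb P[D_n>\varepsilon]\ge c_d'\,u^{d-1}e^{-u}.$$

Thus (2) is optimal up to the value of $C_d$, for every $\lambda$ and every $d$.

For $\lambda=0$, Theorem 2 recovers the powers in the bounds of Talagrand (1994). His results also cover Vapnik–Chervonenkis classes, and this part has no counterpart under (1).

Indeed, consider the simple random walk on an $18$-regular nonbipartite Ramanujan graph of girth greater than $2n$ [Lubotzky, Phillips and Sarnak (1988)], for which $\lambda<1/2$. Let $\mathcal C$ consist of the vertex sets of paths with at most $n$ vertices. Two vertices are joined by at most one such path, so no three points are shattered. The walk visits every vertex of the geodesic from $X_1$ to $X_n$, whose expected length is at least $8(n-1)/9$. Therefore

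$$\mathbb E\sup_{B\in\mathcal C}\big(\pi_n(B)-\pi(B)\big)\ge\frac89-\frac n{|E|},$$

and $|E|$ can be taken arbitrarily large. The bracketing hypothesis in Theorem 2 thus cannot be replaced by a bound on the Vapnik–Chervonenkis dimension.

## APPENDIX A

We prove the bounds on $p_*$ in Proposition 1. Put $R_*=\kappa(e^\theta-1)/\theta$, so that $\Phi'=\theta(R_*/R-1)$. The function $R$ is increasing, and

$$R(0)=|1-\lambda e^\theta|,\qquad R(1)=e^\theta-\lambda\ge\kappa,\qquad (R^2)'=2\tau\tau'\lesssim\kappa\theta.$$

Comparing power series gives $\theta/2\le(e^\theta-1)/\theta-1\le(e^\theta-1)/2$. Hence

$$R_*\ge\kappa(1+\theta/2),\qquad R(1)-R_*\ge\theta/2.$$

If $p_*>0$, then $R(p_*)\le R_*$, so that

$$\kappa\theta/2\le R(1)^2-R(p_*)^2\lesssim\kappa\theta(1-p_*).$$

This proves the upper bound on $p_*$. In particular $p_*<1$, which forces $R(p_*)\ge R_*$.

If $\lambda e^\theta\le1$, then $R(0)\le\kappa-\lambda\theta$, and so $R_*-R(0)\ge\theta/2$. If $1<\lambda e^\theta<1+\kappa/2$, then $R_*-R(0)\ge\kappa/2\ge\theta/8$. In both cases

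$$\kappa\theta/8\le R(p_*)^2-R(0)^2\lesssim\kappa\theta p_*,$$

which proves the lower bound.

## APPENDIX B

We prove (17). Here $g=\theta\mathbf 1_A$, $p\le1-c_1/2$ and $\lambda e^\theta\ge1+\kappa/2$. It follows that $\kappa/3\le\theta\le4\kappa$ and $\rho_p\ge1+\kappa/2\ge e^{\kappa/3}$. If $p=0$, then $m_n=1$ and (17) is immediate. Assume $p>0$, so that $\rho=\rho_p$.

The measure $\nu$ is obtained by reweighting the probability density in (3) by an increasing function of $g$. Therefore

$$\nu(A)\ge1-\frac{\kappa(1-p)}{\rho-\lambda}\ge\frac13.$$

Equation (3) also gives $\Delta\ge\kappa p$. With $b=\theta$, we conclude that $\Gamma\ge c\kappa p^2$.

The small factor $p$ in this estimate is recovered from the two ends of the trajectory. Write $G=e^{(1+is)g}=1+q$, where $q$ is supported in $A$ and $|q|\lesssim\kappa$. Expand the product and group its terms according to the first and last occurrence of $q$:

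$$\prod_{k=1}^nG(X_k)=1+\sum_{k=1}^nq(X_k)+\sum_{j<k}q(X_j)\Big[\prod_{j<l<k}G(X_l)\Big]q(X_k).$$

A term of the last sum with $k-j=l$ has expectation $\int q\,P(GP)^{l-1}q$. Since

$$P(GP)^{l-1}=\rho^l\,e^{-g/2}\,T^{l-1}T_0\,e^{-g/2},$$

this expectation is $O(\kappa^2p\,\rho^l\|T^{l-1}\|)$. Integrating in $s$ and using (15), we obtain

$$\int_{-s_0}^{s_0}|m_n(s)|\,ds\lesssim1+n\kappa+\kappa^{3/2}\sum_{l=1}^{n-1}(n-l)\,\rho^l\,l^{-1/2}.$$

Because $\rho\ge e^{\kappa/3}$, we have $1+n\kappa\lesssim\rho^n(n\kappa)^{-1/2}$. The sum over $l$ is at most

$$\rho^n\sum_{j=1}^{n-1}je^{-\kappa j/3}(n-j)^{-1/2}\lesssim\rho^n\big(\kappa^{-2}n^{-1/2}+n^{3/2}e^{-\kappa n/6}\big)\lesssim\rho^n\kappa^{-2}n^{-1/2},$$

as one sees by splitting at $j=n/2$. This proves (17).
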